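\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sz}{\mathbb{S}_0}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nH}[1]{\|#1\|_{\HH}}
\newcommand{\nV}[1]{\|#1\|_{\VV}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
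\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Beris--Edwards model in bounded domains]{Well-posedness of the full Beris--Edwards system in bounded domains: critical data and global regularity in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Beris--Edwards model in a bounded domain with inhomogeneous mixed Dirichlet and Neumann boundary data, a $Q$-dependent viscosity and an arbitrary alignment parameter $\xi$. In two dimensions, under a mild growth condition on the derivative of the viscosity, we prove global well-posedness for all finite energy data with bounded $Q$-tensor. The weak solution is unique and is regular for all positive times. In three dimensions we prove local well-posedness for large data in the scaling critical class $H^{1/2}\times(H^{3/2}\cap L^\infty)$, with uniqueness among all weak solutions. No compatibility condition on the initial time derivative is needed. The proofs rest on energy estimates for time derivatives, which are closed in two dimensions by a logarithmic interpolation inequality with two cut-off frequencies.
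\end{abstract}

\maketitle

\section{Introduction}

In the model of Beris and Edwards \cite{BE}, the flow of a nematic liquid crystal is described by a velocity $u$, a pressure $p$ and an order parameter $Q$ with values in the space $\Sz$ of symmetric, traceless $N\times N$ matrices. With the elastic constant and the mobility set equal to one, the equations read
\begin{equation}\label{system}
\begin{split}
\p_tu+(u\cdot\nabla)u+\nabla p&=\diverg\big(\nu(Q)D(u)\big)+\diverg(\sigma+\tau),\\
\diverg u&=0,\\
\p_tQ+(u\cdot\nabla)Q-S(\nabla u,Q)&=H
\end{split}
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\R^d$, $d=2,3$. Let $D=D(u)$ and $W$ be the symmetric and skew-symmetric parts of $\nabla u$, and let $\hat Q=Q+\frac1N\mathbb I$. Then
\begin{equation}\label{tensors}
\begin{split}
H&=\Delta Q-f_B'(Q),\qquad \sigma=QH-HQ,\\
\tau&=-\nabla Q\odot\nabla Q-\xi(\hat QH+H\hat Q)+2\xi\hat Q\,(Q:H),\\
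S(\nabla u,Q)&=(\xi D+W)\hat Q+\hat Q(\xi D-W)-2\xi\hat Q\,(Q:\nabla u).
\end{split}
\end{equation}
Here $\xi\in\R$ is arbitrary and $f_B'$ is the gradient in $\Sz$ of the bulk energy $f_B$. The velocity takes values in $\R^N$. Besides the usual case $N=d$, we allow $d=2$, $N=3$, that is, three-dimensional flows which do not depend on $x_3$. We prescribe $(u,Q)|_{t=0}=(u_0,Q_0)$ and
\begin{equation}\label{bc}
u=0\ \text{ on }\p\Omega,\qquad Q=Q_D\ \text{ on }\Gamma_D,\qquad \p_nQ=Q_N\ \text{ on }\Gamma_N,
\end{equation}
with data independent of time. The sets $\Gamma_D,\Gamma_N$ are closed and disjoint, their union is $\p\Omega$, and either may be empty.

The analysis of \eqref{system} began with the work of Paicu and Zarnescu \cite{PZ1,PZ2} in the whole space for small $|\xi|$. For arbitrary $\xi$, Cavaterra, Rocca, Wu and Xu \cite{CRWX} obtained global strong solutions on the two-dimensional torus, and De Anna and Zarnescu \cite{DZ} proved uniqueness of weak solutions in $\R^2$. Finite energy data with bounded $Q_0$ were used by Liu, Wu and Xu \cite{LWX} for a corotational system on the torus. In three dimensions, see \cite{YZ} for a weak-strong uniqueness criterion and \cite{Y} for a theorem of Koch--Tataru type for a related active model.

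Less is known in the presence of a boundary. Abels, Dolzmann and Liu \cite{ADL} constructed global weak solutions of \eqref{system}--\eqref{bc}. They also obtained unique local solutions with one more time derivative, for data in $H^1\times H^2$ such that the initial time derivative lies in $L^2\times H^1$ and satisfies a boundary compatibility condition. Related results for $\xi=0$ are in \cite{ADL2,GR}. Liu and Wang \cite{LW} added spatial regularity and anisotropic elasticity under the same kind of condition. Hieber, Hussein and Wrona \cite{HHW} proved local well-posedness, and global well-posedness for small data, in an $L^p$-$L^2$ setting with $p>4/(4-d)$. Barbera, Georgiev, Murata and Shibata \cite{BGMS} recently treated $H^1\times H^2$ data in the whole space and the half-space. The closest result on large data in planar domains is due to Huang, Lin, Liu and Xu \cite{HLLX}. They obtain global strong solutions for $\xi=0$, constant viscosity, Dirichlet conditions and compatible data, starting from the maximum principle for $Q$. To our knowledge the case $\xi\neq0$, where this maximum principle is not available, has remained open.

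In this paper we settle that case, and we lower the regularity of the data to the critical level in both dimensions. We start from the observation of \cite{ADL} that the cancellation behind the energy law survives differentiation in time. For $d=2$ this leads to a term of size $\|Q\|_\infty\|\p_tQ\|_\infty$ times first order quantities. Applying the Brezis--Gallouet inequality \cite{BG} to each factor costs a squared logarithm, which does not exclude blow-up. The main new point is that only a band of frequencies of $\p_tQ$ contributes to the logarithm, and that the ratio of its endpoints is a power of $\|Q\|_\infty$. This gives an inequality of the type $y'\leq\beta^2y\log y\log\log y$ with integrable $\beta^2$. An inequality of this type was obtained on the torus in \cite{CRWX} by means of spatial derivatives. For rough data we use time weights in the spirit of Fujita and Kato \cite{FK}, together with a comparison with a spectral truncation of the initial value. No regularity theory for the Stokes system enters the proofs of the three theorems below.

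We assume throughout that $\Omega$ is bounded with $C^2$-boundary, that $Q_D\in H^{3/2}(\Gamma_D;\Sz)$ and $Q_N\in H^{1/2}(\Gamma_N;\Sz)$, and that
\begin{gather}
\nu\in C^1(\Sz),\qquad 0<c_0\leq\nu\leq c_1,\label{visc}\\
f_B\text{ is a polynomial},\qquad \lim_{|Q|\to\infty}\frac{f_B(Q)}{|Q|^2}=\infty,\qquad \deg f_B\leq4\ \text{ if }d=3.\label{bulk}
\end{gather}
This includes the Landau--de Gennes energy $\frac a2\tr Q^2-\frac b3\tr Q^3+\frac c4(\tr Q^2)^2$ with $c>0$ and, for $d=2$, the sixth order potential of \cite{HLLX}.

Let $\tilde Q\in H^2(\Omega;\Sz)$ solve $\tilde Q-\Delta\tilde Q=0$ with the boundary conditions in \eqref{bc}. We always write
\[
Q=\tilde Q+P,\qquad U=(u,P),
\]
and use the same convention with indices. We set $H^1_{\Gamma_D}=\{P\in H^1(\Omega;\Sz):P|_{\Gamma_D}=0\}$ and
\begin{gather*}
\HH=L^2_\sigma\times H^1_{\Gamma_D},\qquad
\VV=H^1_{0,\sigma}\times\{P\in H^2\cap H^1_{\Gamma_D}:\p_nP|_{\Gamma_N}=0\},\\
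\VV'=H^{-1}_\sigma\times L^2,\qquad \XX=[\HH,\VV]_s,\qquad s=\frac d2-1,\qquad r=\frac4{4-d}.
\end{gather*}
For $d=2$ we have $\XX=\HH$. For $d=3$ the complex interpolation space $\XX$ is the analogue of the Fujita--Kato space, and $\VV\subset\XX\subset H^{1/2}\times H^{3/2}$. The regularity of $\XX$, the norm of $Q$ in $L^\infty$ and the exponent $r$ below are all critical for the scaling $(\lambda u,Q)(\lambda x,\lambda^2t)$. The energy is
\[
E(U)=\int_\Omega\Big(\frac12|u|^2+\frac12|\nabla Q|^2+f_B(Q)\Big)\dd x-\int_{\Gamma_N}Q_N:Q\dd S .
\]

\begin{definition}\label{defweak}
Let $U_0\in\HH$. A function $U\in BC_w([0,T];\HH)\cap L^2(0,T;\VV)$ with $U(0)=U_0$ is a weak solution if \eqref{system} holds in the sense of distributions, the first equation being tested with solenoidal fields, and if for almost every $t\in(0,T)$
\begin{equation}\label{energyineq}
E(U(t))+\int_{\Omega_t}\big(\nu(Q)|D(u)|^2+|H|^2\big)\dd(x,t')\leq E(U_0).
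\end{equation}
A weak solution is called regular if
\begin{equation}\label{class}
U\in H^1(\eps,T;\VV)\cap H^2(\eps,T;\VV')\qquad\text{for all }\eps\in(0,T),
\end{equation}
if $Q\in L^\infty(\Omega_T)$ and $U\in L^r(0,T;\VV)$, and if
\begin{equation}\label{kato}
t^{1/2}\nV{U(t)}+\nH{U(t)-U_0}=o(t^{s/2})\qquad\text{as }t\to0 .
\end{equation}
\end{definition}

These are the weak solutions of \cite{ADL}, except that we include in $E$ the boundary term which the energy law requires when $Q_N\neq0$. The class \eqref{class} with $\eps=0$ is that of the local solutions in \cite{ADL}.

\begin{theorem}[Local existence for critical data]\label{thmlocal}
Let $d\in\{2,3\}$, $U_0\in\XX$ and $Q_0\in L^\infty(\Omega)$. Then there is a regular solution on $[0,T]$ for some $T>0$.
\end{theorem}

\begin{theorem}[Uniqueness and continuous dependence]\label{thmunique}
Let $d\in\{2,3\}$, let $U$ be a regular solution on $[0,T_1]$, and let $0<T<T_1$. If $U^k$ are weak solutions on $[0,T]$ with $U^k(0)\to U(0)$ in $\HH$, then $U^k\to U$ in $L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$. In particular, $U$ is the only weak solution on $[0,T]$ with initial value $U(0)$.
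\end{theorem}

\begin{theorem}[Global well-posedness in two dimensions]\label{thmglobal}
Let $d=2$, $\xi\in\R$ and $U_0\in\HH$, and assume that
\begin{equation}\label{viscgrowth}
|\nu'(Q)|\leq C(1+|Q|)\qquad\text{for all }Q\in\Sz .
\end{equation}
\begin{enumerate}
\item[(i)] There is a global weak solution which satisfies, for every $\eps\in(0,1]$,
\begin{equation}\label{uniform}
\sup_{t\geq\eps}\Big(\nV{U(t)}^2+\nH{\p_tU(t)}^2+\int_t^{t+1}\big(\nV{\p_tU}^2+\|\p_t^2U\|_{\VV'}^2\big)\dd t'\Big)\leq C_\eps .
\end{equation}
The constant depends on $U_0$ only through a bound for $\nH{U_0}$.
\item[(ii)] If $Q_0\in L^\infty(\Omega)$, then this solution is regular on every interval $[0,T]$, and $Q$ is bounded in $\Omega\times(0,\infty)$. It is the only weak solution with initial value $U_0$, and it depends continuously on the data in the sense of Theorem~\ref{thmunique}.
\end{enumerate}
\end{theorem}

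An argument of Liu and Wang \cite{LW} then gives regularity in space.

\begin{corollary}\label{corspace}
Let $N=d$, let $\p\Omega$ be smooth, and let $(Q_D,Q_N)\in H^{5/2}(\Gamma_D)\times H^{3/2}(\Gamma_N)$. Then every solution in the class \eqref{class} satisfies $(u,Q)\in L^\infty(\eps,T;H^2\times H^3)$ for all $\eps\in(0,T)$. In Theorem~\ref{thmglobal} one may take $T=\infty$.
\end{corollary}

\begin{remark}
Theorems~\ref{thmlocal} and \ref{thmunique} apply to every $U_0\in\VV$, without a compatibility condition. If $d=2$ and \eqref{viscgrowth} holds, the local solutions of \cite{ADL} coincide with ours and therefore extend to all times in their original class.

If $d=2$ and $Q_0$ is unbounded, we do not prove uniqueness. Under \eqref{viscgrowth}, however, every global weak solution which satisfies the energy inequality from almost every initial time obeys \eqref{uniform}. Indeed, $Q(t)\in H^2\subset L^\infty$ for almost every $t$, so Theorem~\ref{thmglobal}(ii) applies from such times on.
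\end{remark}

\section{Preliminaries}

\subsection{Notation}
We write $(\nabla u)_{ij}=\p_ju_i$, $X:Y=\tr(X^TY)$ and $(\nabla Q\odot\nabla Q)_{ij}=\p_iQ:\p_jQ$, with $\p_3=0$ if $d=2$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $(\cdot,\cdot)$ is the $L^2$ inner product. The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the closures in $L^2$ and $H^1$ of the solenoidal fields in $C_c^\infty(\Omega;\R^N)$, and $H^{-1}_\sigma=(H^1_{0,\sigma})'$. Recall that $\|D(v)\|_2^2=\frac12\|\nabla v\|_2^2$ for $v\in H^1_{0,\sigma}$. The symbol $BC_w$ stands for bounded, weakly continuous functions. Positive constants $c,C$ may change from line to line and may depend on $\Omega$, $\xi$, $\nu$, $f_B$ and the boundary data.

\subsection{Function spaces and eigenfunctions}
Let $A=I-\Delta$ be defined on the second factor $D(A)$ of $\VV$. It is self-adjoint in $L^2$ with form domain $H^1_{\Gamma_D}$, and $\|P\|_{H^2}\leq C\|AP\|_2$. By the maximum principle $e^{-tA}$ is a contraction in $L^\infty$. We use the norms
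\[
\nH U^2=\|u\|_2^2+\|P\|_{H^1}^2,\qquad \nV U^2=\|\nabla u\|_2^2+\|AP\|_2^2 .
\]
An element $(f,F)\in\VV'$ acts on $(v,\Psi)\in\VV$ by $\scp fv+(F,A\Psi)$. This pairing extends the inner product of $\HH$, and $\nH U^2\leq\|U\|_{\VV'}\nV U$.

Let $\cB$ be the self-adjoint operator in $\HH$ associated with the inner product of $\VV$. It acts as the Stokes operator on $u$ and as $A$ on $P$. Let $(\Phi_k)$ be an orthonormal basis of $\HH$ of eigenfunctions of $\cB$, with eigenvalues $\lambda_k>0$. We norm $\XX$ by $\|U\|_\XX^2=\sum_k\lambda_k^s(U,\Phi_k)_\HH^2$. By interpolation and Sobolev's embedding,
\begin{equation}\label{Xemb}
\|u\|_d+\|\nabla P\|_d\leq C_1\|U\|_\XX,\qquad \|U\|_\XX\leq\nH U^{1-s}\nV U^s .
\end{equation}
The projection $\Pi_\mu$ onto the span of the $\Phi_k$ with $\lambda_k\leq\mu$ is a contraction in $\VV$, $\XX$, $\HH$ and $\VV'$. It acts on the second component as the corresponding spectral projection $\pi_\mu$ of $A$ in $L^2$.

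\subsection{An algebraic identity}
Put
\[
G(Q)=f_B(Q)-\tfrac12|Q|^2,\qquad g=G',\qquad \cT(Q)v=S(\nabla v,Q)-(v\cdot\nabla)Q .
\]
Then $G$ is bounded from below and $H=-AP-g(Q)$. Since $(\tilde Q,P)_{H^1}=\int_{\Gamma_N}Q_N:P\dd S$, we have
\begin{equation}\label{E}
E(U)=\tfrac12\nH U^2+\int_\Omega G(Q)\dd x+\text{const}.
\end{equation}

Let $v\in H^1_{0,\sigma}$. Then $S(\nabla v,Q)$ takes values in $\Sz$. Moving the symmetric factors across the matrix inner product in \eqref{tensors} gives the cancellation property of \cite{ADL},
\[
(\sigma+\tau+\nabla Q\odot\nabla Q):\nabla v=-S(\nabla v,Q):H .
\]
For $Q\in H^2$, integration by parts shows that
\begin{equation}\label{ericksen}
(\Delta Q,(v\cdot\nabla)Q)=-(\nabla Q\odot\nabla Q,\nabla v),\qquad (g(Q),(v\cdot\nabla)Q)=(Q,(v\cdot\nabla)Q)=0 .
\end{equation}
Hence $(\sigma+\tau,\nabla v)=-(H,\cT(Q)v)$, and \eqref{system} takes the form $\p_tU+\cA(U)=0$, where for $\Phi=(v,\Psi)\in\VV$
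\begin{equation}\label{defA}
\scp{\cA(U)}\Phi=((u\cdot\nabla)u,v)+(\nu(Q)D(u),D(v))-(H,\cT(Q)v)-(\cT(Q)u+H,A\Psi).
\end{equation}
Since $H^2\hookrightarrow L^\infty\cap W^{1,4}$, the map $\cA:\VV\to\VV'$ is Lipschitz continuous on bounded sets. We define $\cA_n$ by \eqref{defA} with $H$ replaced by $H_n=-AP-\pi_ng(Q)$. We also set $\pi_\infty=I$ and $\cA_\infty=\cA$.

\subsection{Interpolation and basic estimates}
We use the Gagliardo--Nirenberg and Agmon inequalities
\begin{gather}
\|f\|_4^2\leq C\|f\|_d\|f\|_{H^1},\qquad \|f\|_4^2\leq C\|f\|_2^{2-d/2}\|f\|_{H^1}^{d/2},\qquad \|f\|_3^2\leq C\|f\|_2\|f\|_{H^1},\label{GN}\\
\|f\|_\infty^2\leq C\|f\|_{H^{d-2}}\|f\|_{H^2},\qquad \|f\|_\infty\leq C\|f\|_2^{1-d/4}\|f\|_{H^2}^{d/4}.\label{agmon}
\end{gather}
The last one implies $\|e^{-tA}f\|_\infty\leq Ct^{-d/4}\|f\|_2$. The next lemma is the inequality of \cite{BG} with both cut-off frequencies left free.

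\begin{lemma}\label{lemlog}
Let $d=2$. For all $f\in H^2(\Omega)$ and $0<\lambda\leq\Lambda$,
\[
\|f\|_\infty\leq C\Big(\lambda\|f\|_2+\big(\log\tfrac\Lambda\lambda\big)^{1/2}\|f\|_{H^1}+\Lambda^{-1}\|f\|_{H^2}\Big).
\]
\end{lemma}

\begin{proof}
Extend $f$ to $\R^2$ by an operator which is bounded on $L^2$, $H^1$ and $H^2$. Split $\int|\hat f(\zeta)|\dd\zeta$ at $|\zeta|=\lambda$ and $|\zeta|=\Lambda$. Then apply the Cauchy--Schwarz inequality to the three parts with the weights $1$, $|\zeta|$ and $|\zeta|^2$.
\end{proof}

To each $U\in\VV$ we associate the numbers
\[
\beta=1+\nV U,\qquad M=e+\|Q\|_\infty,\qquad \ell=\|u\|_d+\|\nabla Q\|_d .
\]

\begin{lemma}\label{lembasic}
Let $U\in\VV$ with $\nH U\leq L$, let $\Phi=(w,R)\in\VV$, $1\leq n\leq\infty$ and $\eps>0$. With constants depending on $L$ but not on $n$,
\begin{gather}
M^2+\ell\leq C\beta,\qquad\text{and for $d=2$:}\quad \ell\leq C,\quad M^2\leq C\log(e+\beta),\label{b1}\\
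\|g(Q)\|_2\leq C,\qquad \|g'(Q)R\|_2\leq C\|R\|_{H^1},\qquad \|\cT(Q)w\|_2\leq C\beta\|\nabla w\|_2,\label{b2}\\
\|\cT(Q)u\|_2+\|\cA_n(U)\|_{\VV'}\leq C(M^2+\ell)\beta,\label{b3}\\
\scp{\cA_n(U)}U\geq c\beta^2-C(M^2+\ell)^2,\label{b4}\\
\beta\big(\|w\|_4^2+\|\nabla R\|_4^2\big)+\|(u\cdot\nabla)R\|_2\nV\Phi\leq\eps\nV\Phi^2+C_\eps\beta^r\nH\Phi^2 .\label{b5}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{b1} follow from \eqref{agmon} and from Lemma~\ref{lemlog} with $\lambda=1$, $\Lambda=e+\beta$. The first two bounds in \eqref{b2} follow from \eqref{bulk} and Sobolev's embedding. The third follows from $\|\cT(Q)w\|_2\leq CM^2\|\nabla w\|_2+\|w\|_4\|\nabla Q\|_4$.

By \eqref{GN} we have $\|u\|_4^2+\|\nabla Q\|_4^2\leq C\ell\beta$. This gives the bound for $\cT(Q)u$. It also controls the terms $((u\cdot\nabla)u,v)=-(u\otimes u,\nabla v)$ and $(AP,(v\cdot\nabla)Q)=(\nabla Q\odot\nabla Q,\nabla v)$ in $\scp{\cA_n(U)}{(v,\Psi)}$. The remaining terms are estimated by \eqref{b2} and $|S(\nabla v,Q)|\leq CM^2|\nabla v|$. This proves \eqref{b3}. Estimate \eqref{b4} then follows from the identity
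\begin{equation}\label{AUU}
\scp{\cA_n(U)}U=(\nu(Q)D(u),D(u))+\|AP\|_2^2+(\pi_ng(Q),\cT(Q)u+AP).
\end{equation}

The first term in \eqref{b5} is at most $C\beta\nH\Phi^{2-d/2}\nV\Phi^{d/2}$. Estimating $\|(u\cdot\nabla)R\|_2$ by $\|u\|_4\|\nabla R\|_4$ if $d=2$ and by $\|u\|_6\|\nabla R\|_3$ if $d=3$, we bound the second by $C\beta^{r/4}\nH\Phi^{1/2}\nV\Phi^{3/2}$. Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lemweak}
Every weak solution satisfies $\p_tU+\cA(U)=0$ in $L^1(0,T;\VV')$ and
\begin{equation}\label{quadratic}
\tfrac12\nH{U(t)}^2+\int_0^t\scp{\cA(U)}U\dd t'\leq\tfrac12\nH{U_0}^2\qquad\text{for all }t\in[0,T].
\end{equation}
In particular, $U(t)\to U_0$ in $\HH$ as $t\to0$.
\end{lemma}

\begin{proof}
By \eqref{b1}--\eqref{b3} and \eqref{AUU}, both $\|\cA(U)\|_{\VV'}$ and $|\scp{\cA(U)}U|$ are bounded by $C\beta^2\in L^1(0,T)$. The equation follows by density of test functions. Thus $\p_tQ=\cT(Q)u+H\in L^1(0,T;L^2)$, while $g(Q)\in L^\infty(0,T;L^2)$. The chain rule in $t$, applied for almost every $x$, gives
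\[
\int_\Omega\big(G(Q(t))-G(Q_0)\big)\dd x=\int_0^t(g(Q),\cT(Q)u+H)\dd t'.
\]
By \eqref{AUU} we have $\scp{\cA(U)}U=(\nu(Q)D(u),D(u))+\|H\|_2^2+(g(Q),\cT(Q)u+H)$. So \eqref{energyineq} and \eqref{E} yield \eqref{quadratic} for almost every $t$. Weak continuity extends it to all $t$ and implies the last assertion.
\end{proof}

\section{Existence of regular solutions and proof of Theorem~\ref{thmlocal}}\label{secexist}

We use the Galerkin scheme of \cite{ADL} with smoothed initial values. For $U_0\in\HH$ and $n\in\mathbb N$ let $U^n(t)\in\Pi_n\HH$ solve
\begin{equation}\label{galerkin}
\p_tU^n+\Pi_n\cA_n(U^n)=0,\qquad U^n(0)=U_0^n:=\Pi_ne^{-\cB/\sqrt n}U_0 .
\end{equation}
This is an ordinary differential equation with a $C^1$ vector field, so $U^n$ is of class $C^2$ in time. Moreover $U_0^n\to U_0$ in $\HH$. In the estimates we omit the index $n$ on $U^n$ and write
\[
Z=(z,R)=(\p_tu,\p_tQ).
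\]
Constants may depend on a bound for $\nH{U_0}$, but never on $n$. The second component of \eqref{galerkin} is
\begin{equation}\label{galQ}
R=\pi_n\cT(Q)u+H_n=-AP+\pi_n\big(\cT(Q)u-g(Q)\big).
\end{equation}

\begin{prop}[Lyapunov functional]\label{proplyap}
The solution of \eqref{galerkin} is global and satisfies
\begin{equation}\label{lyap}
\ddt E(U)+(\nu(Q)D(u),D(u))+\|H_n\|_2^2=0 .
\end{equation}
For all $t\geq0$,
\begin{gather}
\nH{U(t)}+\int_t^{t+1}\beta^2\dd t'\leq C,\qquad \beta^2\leq C(1+\nH Z),\label{e1}\\
\|R\|_2\leq\|Z\|_{\VV'}\leq C(M^2+\ell)\beta .\label{e2}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{E} we have $\ddt E(U)=(u,z)-(H_n,R)$. Test \eqref{galerkin} with $(u,0)$ and insert \eqref{galQ} to obtain \eqref{lyap}. Since $G$ is bounded from below, $U$ is global and bounded in $\HH$. By \eqref{b2} the dissipation in \eqref{lyap} is at least $c\beta^2-C$, and $|\ddt E(U)|=|(U,Z)_\HH+(g(Q),R)|\leq C\nH Z$. This gives \eqref{e1}. Finally, \eqref{e2} follows from \eqref{b3}.
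\end{proof}

\begin{prop}[Estimate for the time derivative]\label{proptime}
Let $M_\nu=M+\max_{|X|\leq M}|\nu'(X)|$. Then
\begin{equation}\label{timeder}
\ddt\nH Z^2+c\nV Z^2\leq C\beta^r\nH Z^2+CM_\nu\beta\|R\|_\infty\nV Z .
\end{equation}
\end{prop}

\begin{proof}
Differentiate \eqref{galerkin} in time and test with $Z$. We have $\p_tH_n=-AR-\pi_n(g'(Q)R)$, and the time derivative of the operator $\cT(Q)$ is
\[
\dot\cT v=\p_QS(\nabla v,Q)[R]-(v\cdot\nabla)R .
\]
The two terms $\pm(AR,\cT(Q)z)$ cancel, and we obtain
\begin{multline*}
\frac12\ddt\nH Z^2+(\nu(Q)D(z),D(z))+\|AR\|_2^2
=-((z\cdot\nabla)u,z)-((\nu'(Q):R)D(u),D(z))\\
+(H_n,\dot\cT z)+(\dot\cT u,AR)-\big(\pi_n(g'(Q)R),\cT(Q)z+AR\big).
\end{multline*}
Since $S$ is quadratic in $Q$ and $\|H_n\|_2\leq C\beta$, the terms containing $\nu'$ or $\p_QS$ are bounded by $CM_\nu\beta\|R\|_\infty\nV Z$. The three terms $((z\cdot\nabla)u,z)$, $(H_n,(z\cdot\nabla)R)$ and $((u\cdot\nabla)R,AR)$ are controlled by \eqref{b5}. By \eqref{b2}, the last term is at most $C\beta\nH Z\nV Z$. We conclude by Young's inequality, since $r\geq2$.
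\end{proof}

Assume now that $U_0\in\XX$. With $a_k=(U_0,\Phi_k)_\HH$ define, for $0<t\leq1$,
\[
K(t)^2=t+\sum_k\min(1,t\lambda_k)a_k^2,\qquad \kappa(t)=t^{-s/2}K(t),\qquad\bar\kappa(t)=\sup_{0<t'\leq t}\kappa(t').
\]
Since $t^{-s}\min(1,t\lambda)\leq\lambda^s$, dominated convergence shows that $\bar\kappa(t)\to0$ as $t\to0$. If $d=3$, termwise integration gives
\begin{equation}\label{kappaint}
\int_0^1\kappa(t)^2\,\frac{\mathrm dt}t\leq2+4\|U_0\|_\XX^2 .
\end{equation}

\begin{prop}[Short time estimates]\label{propshort}
Let $U_0\in\XX$ and $Q_0\in L^\infty$. There are $T\in(0,1]$, $m$ and $C$, depending on $U_0$ but not on $n$, such that for $0<t\leq T$
\begin{gather}
M(t)+\ell(t)\leq m,\qquad\int_0^t\beta^r\dd t'\leq1,\label{boot}\\
\nH{U(t)-U_0^n}^2+t\beta(t)^2+t^2\nH{Z(t)}^2+\int_0^t\big(\beta^2+t'^2\nV Z^2\big)\dd t'\leq CK(t)^2 .\label{short}
\end{gather}
\end{prop}

\begin{proof}
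We first note that
\[
\|P_0^n\|_\infty\leq\|e^{-A/\sqrt n}P_0\|_\infty+C\|A(I-\pi_n)e^{-A/\sqrt n}P_0\|_2
\leq\|P_0\|_\infty+C\sup_{\lambda>n}\lambda^{1/2}e^{-\lambda/\sqrt n}\,\|P_0\|_{H^1}
\]
is bounded in $n$. Set $m=m_0+1$, where
\[
m_0=e+\|\tilde Q\|_\infty+\sup_n\|P_0^n\|_\infty+\|\nabla\tilde Q\|_d+C_1\|U_0\|_\XX .
\]
Then $M(0)+\ell(0)\leq m_0$. Suppose that \eqref{boot} holds on $[0,t_*]$ for some $t_*\leq1$, and let $0<t\leq t_*$. We prove \eqref{short} and then improve \eqref{boot}. In this proof constants may depend on $m$.

\step{Step 1: A weighted estimate.}
By \eqref{agmon} and Young's inequality, the last term in \eqref{timeder} is at most
\[
\tfrac c2\nV Z^2+C\beta^4\|R\|_{H^{d-2}}^2 .
\]
If $d=3$, the second summand is at most $C\beta^r\nH Z^2$. If $d=2$, then \eqref{e1} and \eqref{e2} give $\beta^4\|R\|_2^2\leq C\beta^6\leq C\beta^2(1+\nH Z^2)$. In both cases $y=1+\nH Z^2$ satisfies
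\[
y'+c\nV Z^2\leq C\beta^ry .
\]
By \eqref{e2} we also have $2ty\leq2+2t\|Z\|_{\VV'}\nV Z\leq\frac c2t^2\nV Z^2+C\beta^2$. Gronwall's lemma for $t^2y$ and \eqref{boot} now yield
\begin{equation}\label{weighted}
t^2\nH{Z(t)}^2+\int_0^tt'^2\nV Z^2\dd t'\leq C\int_0^t\beta^2\dd t'.
\end{equation}

\step{Step 2: Comparison with a truncation of the initial value.}
Fix $t$ and let $V=\Pi_{1/t}U_0^n$. Since $|(U_0^n,\Phi_k)_\HH|\leq|a_k|$,
\[
\nH{U_0^n-V}^2+t\nV V^2+t\leq K(t)^2 .
\]
We test \eqref{galerkin} with $U-V\in\Pi_n\HH$. By \eqref{b3} and \eqref{b4}, on $[0,t]$ we have
\begin{equation}\label{frozen}
(Z,U-V)_\HH=-\scp{\cA_n(U)}U+\scp{\cA_n(U)}V\leq-c\beta^2+CK(t)^2/t .
\end{equation}
The left-hand side is the time derivative of $\frac12\nH{U-V}^2$. Integration over $(0,t)$ therefore gives
\[
\nH{U(t)-V}^2+\int_0^t\beta^2\dd t'\leq CK(t)^2,
\]
and \eqref{weighted} gives $\nH{Z(t)}\leq CK(t)/t$. Evaluating \eqref{frozen} at time $t$, we find
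\[
c\beta(t)^2\leq\nH{Z(t)}\nH{U(t)-V}+CK(t)^2/t\leq CK(t)^2/t .
\]
This proves \eqref{short}.

\step{Step 3: Improvement of \eqref{boot}.}
By \eqref{Xemb} and Step 2,
\[
\|U(t)\|_\XX\leq\|V\|_\XX+\nH{U(t)-V}^{1-s}\nV{U(t)-V}^s\leq\|U_0\|_\XX+C\kappa(t).
\]
Next, \eqref{b2}, \eqref{b3} and \eqref{short} give
\[
\|\cT(Q)u-g(Q)\|_2\leq C\beta(t)\leq C\kappa(t)\,t^{d/4-1}.
\]
Duhamel's formula for \eqref{galQ} then shows that
\[
\|P(t)\|_\infty\leq\|P_0^n\|_\infty+C\bar\kappa(t)\int_0^t(t-t')^{-d/4}t'^{\,d/4-1}\dd t'\leq\|P_0^n\|_\infty+C\bar\kappa(t).
\]
Hence $M(t)+\ell(t)\leq m_0+C\bar\kappa(t)$. If $d=2$, then $\int_0^t\beta^2\dd t'\leq C\bar\kappa(t)^2$ by \eqref{short}. If $d=3$, then \eqref{short} and \eqref{kappaint} give
\[
\int_0^t\beta^4\dd t'\leq C\int_0^t\kappa(t')^4\,\frac{\mathrm dt'}{t'}\leq C\bar\kappa(t)^2 .
\]
Choose $T$ so small that $C\bar\kappa(T)$ and $C\bar\kappa(T)^2$ are at most $\frac12$. If $t_*\leq T$, both inequalities in \eqref{boot} are then strict on $[0,t_*]$. By continuity they hold on $[0,T]$.
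\end{proof}

\begin{lemma}[Passage to the limit]\label{lemlimit}
Suppose that $\p_tU^n$ is bounded in $L^{4/3}(0,T;\VV')$ and that $U^n$ is bounded in $H^1(\eps,T;\VV)$ for each $\eps\in(0,T)$. Then a subsequence converges to a weak solution $U$ in the class \eqref{class}, and $U^n(t)\rightharpoonup U(t)$ in $\VV$ for every $t\in(0,T]$.
\end{lemma}

\begin{proof}
The embedding $\HH\hookrightarrow\VV'$ is compact. By \eqref{e1} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];\VV')$. Its limit $U$ lies in $BC_w([0,T];\HH)\cap L^2(0,T;\VV)\cap H^1(\eps,T;\VV)$, and $U(0)=U_0$.

For fixed $t>0$ we have $U^n(t)\rightharpoonup U(t)$ in $\VV$. Hence $u^n(t)\to u(t)$ in $L^4$ and $Q^n(t)\to Q(t)$ in $L^\infty\cap W^{1,4}$. It follows that, in $L^2$,
\[
H_n\rightharpoonup H,\qquad \cT(Q^n)u^n\rightharpoonup\cT(Q)u,\qquad \cT(Q^n)v\to\cT(Q)v\quad\text{for }v\in H^1_{0,\sigma}.
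\]
Therefore $\cA_n(U^n(t))\rightharpoonup\cA(U(t))$ in $\VV'$, boundedly on $[\eps,T]$. Testing with the $\Phi_k$ gives $\p_tU+\cA(U)=0$ on $(0,T)$. Inequality \eqref{energyineq} follows from \eqref{lyap}, weak lower semicontinuity and Fatou's lemma. Since $\cA$ is Lipschitz continuous on bounded sets, $\p_tU=-\cA(U)\in H^1(\eps,T;\VV')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlocal}]
By \eqref{e2} and Proposition~\ref{propshort}, Lemma~\ref{lemlimit} applies on $[0,T]$. The bounds \eqref{boot} pass to the limit and give $Q\in L^\infty(\Omega_T)$ and $U\in L^r(0,T;\VV)$. Since $K(t)=o(t^{s/2})$, \eqref{short} gives \eqref{kato}.
\end{proof}

\section{Uniqueness and proof of Theorem~\ref{thmunique}}

We begin with an estimate for differences in which only one of the two tensor fields is assumed to be bounded.

\begin{prop}[Estimate for differences]\label{propdiff}
Let $U_1,U_2\in\VV$ with $\nH{U_1}+\nH{U_2}+\|Q_2\|_\infty\leq L$. Set
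\[
\delta=(w,R)=U_1-U_2,\qquad\beta=1+\nV{U_2},\qquad\rho=\|R\|_{H^{d-2}} .
\]
Then, with constants depending on $L$,
\begin{equation}\label{mono}
\scp{\cA(U_1)-\cA(U_2)}\delta\geq c\nV\delta^2-C\big(\beta\rho+\nH\delta^4\big)\nV\delta^2-C\big(\beta^r\nH\delta^2+\beta^4\rho^2\big).
\end{equation}
If $d=2$, then $F_i=\cT(Q_i)u_i-AP_i-g(Q_i)$ satisfy in addition
\begin{equation}\label{low}
(F_1-F_2,R)\leq C\rho\big(\nV\delta+\beta\nH\delta\big).
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: Proof of \eqref{mono}.}
Insert $u_1=u_2+w$ and $P_1=P_2+R$ in \eqref{defA}. The terms $\pm(AR,\cT(Q_1)w)$ cancel, and $(g(Q_i),(w\cdot\nabla)Q_i)=0$ by \eqref{ericksen}. With $\bar S(v)=S(\nabla v,Q_1)-S(\nabla v,Q_2)$ we obtain
\[
\scp{\cA(U_1)-\cA(U_2)}\delta=(\nu(Q_1)D(w),D(w))+\|AR\|_2^2+J_1+J_2+J_3,
\]
where
\begin{align*}
J_1&=\big((\nu(Q_1)-\nu(Q_2))D(u_2),D(w)\big)+(AP_2,\bar S(w))-(\bar S(u_2),AR),\\
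J_2&=((w\cdot\nabla)u_2,w)-(AP_2,(w\cdot\nabla)R)+((u_2\cdot\nabla)R,AR),\\
J_3&=(g(Q_1),S(\nabla w,Q_1)+AR)-(g(Q_2),S(\nabla w,Q_2)+AR).
\end{align*}
Since $Q_2$ is bounded and \eqref{visc} holds,
\[
|\nu(Q_1)-\nu(Q_2)|\leq C|R|,\qquad|\bar S(v)|\leq C(|R|+|R|^2)|\nabla v| .
\]
By \eqref{agmon} we have $\|R\|_\infty^2\leq C\rho\nV\delta$. Thus
\[
|J_1|\leq C\beta\rho^{1/2}\nV\delta^{3/2}+C\beta\rho\nV\delta^2\leq\eps\nV\delta^2+C_\eps\beta^4\rho^2+C\beta\rho\nV\delta^2 .
\]
The term $J_2$ is controlled by \eqref{b5}, applied to $U_2$ and $\delta$. Finally,
\[
|J_3|\leq C\big(\|R\|_2+\||R|^q\|_2\big)\nV\delta,
\]
where $q=1+\deg f_B$ if $d=2$ and $q=5$ if $d=3$. For $d=2$, Sobolev's embedding and $\nH\delta\leq L$ give $\||R|^q\|_2\leq C\nH\delta$. For $d=3$ we have $\||R|^5\|_2\leq\|R\|_6^3\|R\|_\infty^2\leq C\nH\delta^4\nV\delta$. Young's inequality and a small choice of $\eps$ prove \eqref{mono}.

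\step{Step 2: Proof of \eqref{low}.}
We have
\[
F_1-F_2=S(\nabla w,Q_1)+\bar S(u_2)-(u_1\cdot\nabla)R-(w\cdot\nabla)Q_2-AR-\big(g(Q_1)-g(Q_2)\big).
\]
Here $((u_1\cdot\nabla)R,R)=0$ and $(AR,R)\geq0$. In two dimensions $\|R\|_4^2\leq C\rho\nH\delta$ and $\|R\|_6^3\leq C\rho\nH\delta^2$. Using $\nH\delta\leq L$ we find
\begin{align*}
|(S(\nabla w,Q_1),R)|&\leq C(\|R\|_2+\|R\|_6^3)\nV\delta\leq C\rho\nV\delta,\\
|(\bar S(u_2),R)|&\leq C\beta(\|R\|_4^2+\|R\|_6^3)\leq C\rho\beta\nH\delta .
\end{align*}
Moreover, $\|w\|_4\|\nabla Q_2\|_4\leq C(\beta\nH\delta\nV\delta)^{1/2}$ and $\|g(Q_1)-g(Q_2)\|_2\leq C\nH\delta$. These estimates imply \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmunique}]
We compare $U^k$ with a time shift of $U$. Let $0<h<\min(1,T_1-T)$, and put $U_1=U^k$ and $U_2=U(\cdot+h)\in H^1(0,T;\VV)$. We use the notation of Proposition~\ref{propdiff}. By \eqref{energyineq} and the regularity of $U$, its hypothesis holds for almost every $t$ with $L$ independent of $k$ and $h$, and
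\begin{equation}\label{betah}
\beta(t)\leq C(t+h)^{(s-1)/2},\qquad\int_0^T\beta^r\dd t\leq C .
\end{equation}
All constants below are independent of $k$ and $h$.

\step{Step 1: Relative energy.}
Since $U_1\in W^{1,1}(0,T;\VV')$ and $U_2\in H^1(0,T;\VV)$, the product rule applies to $(U_1,U_2)_\HH$ and to $\nH{U_2}^2$. Together with \eqref{quadratic} for $U_1$ it gives
\[
\tfrac12\nH{\delta(t)}^2+\int_0^t\scp{\cA(U_1)-\cA(U_2)}\delta\dd t'\leq\tfrac12\nH{\delta(0)}^2 .
\]
Let $\eta=\nH{\delta(0)}^2$ if $d=3$, and $\eta=\nH{\delta(0)}^2+h^{-1}\|R(0)\|_2^2$ if $d=2$. By \eqref{mono},
\begin{equation}\label{defY}
\nH{\delta(t)}^2+c\int_0^t\nV\delta^2\dd t'\leq Y(t),
\end{equation}
where
\[
Y(t)=\eta+C\int_0^t\Big(\beta^r\nH\delta^2+\beta^4\rho^2+\big(\beta\rho+\nH\delta^4\big)\nV\delta^2\Big)\dd t'.
\]
The function $Y$ is finite, continuous and non-decreasing.

\step{Step 2: Control of $\rho$.}
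We claim that
\begin{equation}\label{rho}
\beta^2\rho^2\leq Ch^{-s}Y,\qquad\beta^4\rho^2\leq C\beta^rY .
\end{equation}
If $d=3$, this follows from $\rho^2\leq Y$ and \eqref{betah}. If $d=2$, then $R\in W^{1,1}(0,T;L^2)$ and $\p_tR=F_1-F_2$. Hence \eqref{low}, \eqref{betah} and \eqref{defY} give
\[
\rho(t)\leq\rho(0)+C\int_0^t\big(\nV\delta+\beta\nH\delta\big)\dd t'\leq C(t+h)^{1/2}Y(t)^{1/2}.
\]
Since $(t+h)\beta(t)^2\leq C$, we obtain \eqref{rho} in this case too.

\step{Step 3: A continuity argument.}
By \eqref{defY}, \eqref{rho} and the monotonicity of $Y$,
\[
Y(t)\leq\eta+C\int_0^t\beta^rY\dd t'+C\Big(\big(h^{-s}Y(t)\big)^{1/2}+Y(t)^2\Big)Y(t).
\]
Choose $\theta\in(0,1)$ with $C(\theta^{1/2}+\theta^2)\leq\frac12$. As long as $Y\leq\theta h^s$, the last term can be absorbed. Gronwall's lemma and \eqref{betah} then give $Y\leq C_2\eta$ with some $C_2\geq2$. Consequently
\begin{equation}\label{implication}
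C_2\eta<\theta h^s\qquad\Longrightarrow\qquad Y(T)\leq C_2\eta .
\end{equation}

\step{Step 4: Conclusion.}
As $k\to\infty$, the number $\eta$ tends to $\eta_h$, the same expression formed with $U(0)-U(h)$ in place of $\delta(0)$. By \eqref{kato} we have $\nH{U(h)-U(0)}^2=o(h^s)$. If $d=2$, then $\p_tQ\in L^2(\Omega_{T_1})$ by \eqref{b1} and \eqref{b3}, because $Q$ is bounded. So in this case $h^{-1}\|Q(h)-Q(0)\|_2^2=o(1)$ as well. Thus $\eta_h=o(h^s)$ in both dimensions. For each sufficiently small $h$, \eqref{implication} therefore applies to all large $k$, and
\[
\limsup_{k\to\infty}\|U^k-U(\cdot+h)\|^2_{L^\infty(0,T;\HH)\cap L^2(0,T;\VV)}\leq C\eta_h .
\]
Since $U\in C([0,T_1];\HH)\cap L^2(0,T_1;\VV)$, the assertion follows as $h\to0$.
\end{proof}

\section{Global regularity and proof of Theorem~\ref{thmglobal}}

We return to the Galerkin solutions and the notation of Section~\ref{secexist}. In the next two propositions $d=2$, \eqref{viscgrowth} holds, and $U_0\in\HH$ is arbitrary. We set
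\[
y=16+\nH Z^2,
\]
so that $\log\log y>1$. By \eqref{b1}, \eqref{e1} and \eqref{e2},
\begin{equation}\label{2d}
\beta^2\leq Cy^{1/2},\qquad M^2\leq C\log y,\qquad\|R\|_2\leq\|Z\|_{\VV'}\leq CM^2\beta .
\end{equation}

\begin{prop}[A double logarithmic inequality]\label{proplog}
For all $t\geq0$,
\begin{equation}\label{osgood}
y'+c\big(1+\nV Z^2\big)\leq C\beta^2\,y\,\log y\,\log\log y .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{viscgrowth} we have $M_\nu\leq CM$. So \eqref{timeder} becomes
\[
y'+c\nV Z^2\leq C\beta^2y+CM\beta\|R\|_\infty\nV Z .
\]
We apply Lemma~\ref{lemlog} to $R$ with
\[
\lambda=\frac\beta{M^2},\qquad\Lambda=kM\beta,
\]
where $k\geq1$ is a constant to be chosen. By \eqref{2d}, the low frequencies contribute $\lambda\|R\|_2\leq C\beta^2\leq Cy^{1/2}$. The ratio $\Lambda/\lambda=kM^3$ does not involve $\beta$. Hence
\[
\|R\|_\infty\leq C_k(\log M)^{1/2}y^{1/2}+\frac{C}{kM\beta}\nV Z,
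\]
where $C$ is independent of $k$. By Young's inequality,
\[
M\beta\|R\|_\infty\nV Z\leq\frac Ck\nV Z^2+C_k\,\beta^2M^2(\log M)\,y .
\]
We fix $k$ so large that the first term is absorbed. Since $M^2\log M\leq C\log y\log\log y$ by \eqref{2d}, we obtain \eqref{osgood}.
\end{proof}

\begin{prop}[Regularity in time]\label{propglobal}
For each $\eps\in(0,1]$ there is a constant $C_\eps$ such that
\[
y(t)+\beta(t)+\int_t^{t+1}\nV Z^2\dd t'\leq C_\eps\qquad\text{for all }t\geq\eps .
\]
\end{prop}

\begin{proof}
\textit{Step 1: An integral bound.}
By \eqref{2d} we have $\nH Z^2\leq\|Z\|_{\VV'}\nV Z\leq CM^2\beta\nV Z$. Therefore
\[
1+\nV Z^2\geq\frac{c\,y^2}{M^4\beta^2}\geq\frac{c\,y^{7/4}}{\beta^2}.
\]
Multiplying \eqref{osgood} by $y^{-5/4}$ gives
\[
-4\big(y^{-1/4}\big)'+c\,y^{1/2}\beta^{-2}\leq C\beta^2 .
\]
Let $I\subset[0,\infty)$ be an interval of length at most one. Since $y^{-1/4}\leq1$, \eqref{e1} yields $\int_Iy^{1/2}\beta^{-2}\dd t\leq C$. By the Cauchy--Schwarz inequality and \eqref{e1} again,
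\begin{equation}\label{yint}
\int_Iy^{1/4}\dd t\leq C .
\end{equation}

\step{Step 2: A pointwise bound.}
Let $t\geq\eps$. By \eqref{yint} there is $t_0\in[t-\eps,t]$ with $y(t_0)\leq(C/\eps)^4$. By \eqref{osgood},
\[
(\log\log\log y)'\leq C\beta^2 .
\]
Integrating from $t_0$ to $t$ and using \eqref{e1}, we get $y(t)\leq C_\eps$. The bound for $\beta$ follows from \eqref{2d}. The bound for the integral follows by integrating \eqref{osgood}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmglobal}]
By \eqref{b1} and \eqref{e2} we have $\|Z\|_{\VV'}\leq C\beta^{3/2}$. Thus $\p_tU^n$ is bounded in $L^{4/3}(0,T;\VV')$ for every $T$. Proposition~\ref{propglobal}, Lemma~\ref{lemlimit} and a diagonal argument give a global weak solution, which inherits the bounds of Proposition~\ref{propglobal}. Since $\cA$ is Lipschitz continuous on bounded sets, $\|\p_t^2U\|_{\VV'}\leq C_\eps\nV{\p_tU}$ for almost every $t\geq\eps$. This proves (i).

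If $Q_0\in L^\infty$, then the same Galerkin solutions also satisfy Proposition~\ref{propshort} on an initial interval, because $\XX=\HH$. Together with \eqref{uniform}, this shows that $U$ is regular on every interval $[0,T]$ and that $Q$ is bounded in $\Omega\times(0,\infty)$. The remaining assertions in (ii) follow from Theorem~\ref{thmunique}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corspace}]
We follow \cite{LW} and use the following consequence of Solonnikov's estimates \cite{So}, see \cite[Section~2.2]{LW}. Let $\p\Omega$ be smooth, and let $\mathsf A\in W^{1,6}(\Omega)$ be a fourth order tensor field with $\mathsf AX:X\geq c|X|^2$ for all matrices $X$. If $q\in\{\frac32,2\}$, $f\in L^q$ and $u\in H^1_{0,\sigma}$ satisfies $(\mathsf A\nabla u,\nabla v)=(f,v)$ for all $v\in H^1_{0,\sigma}$, then $\|u\|_{W^{2,q}}\leq C\|f\|_q$. The constant depends only on $\Omega$, $c$ and a bound for $\|\mathsf A\|_{W^{1,6}}$.

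By \eqref{class} we have $U\in C([\eps,T];\VV)$ and $\p_tU\in C([\eps,T];\HH)$. Fix $t\in[\eps,T]$ and substitute
\begin{equation}\label{elim}
H=\p_tQ+(u\cdot\nabla)Q-S(\nabla u,Q)
\end{equation}
in the momentum equation. Using \eqref{ericksen} and $2(D(u),D(v))=(\nabla u,\nabla v)$, we obtain
\begin{multline*}
\tfrac{c_0}2(\nabla u,\nabla v)+((\nu(Q)-c_0)D(u),D(v))+(S(\nabla u,Q),S(\nabla v,Q))\\
=-(\p_tu+(u\cdot\nabla)u,v)+(\nabla Q\odot\nabla Q,\nabla v)+(\p_tQ+(u\cdot\nabla)Q,S(\nabla v,Q)).
\end{multline*}
The left-hand side has the required form, because $Q\in H^2\hookrightarrow W^{1,6}$. After an integration by parts the right-hand side equals $(f,v)$, where
\[
|f|\leq C\Big(|\p_tu|+|\nabla\p_tQ|+|\nabla Q||\p_tQ|+|u||\nabla Q|^2+(|u|+|\nabla Q|)(|\nabla u|+|\nabla^2Q|)\Big).
\]
Since $u$, $\nabla Q$ and $\p_tQ$ lie in $L^6$, we have $f\in L^{3/2}$. Hence $u\in W^{2,3/2}\hookrightarrow W^{1,3}$. Then \eqref{elim} gives $\Delta Q\in L^3$, and elliptic regularity for \eqref{bc} gives $Q\in W^{2,3}$. Now $f\in L^2$, so $u\in H^2$. Finally, \eqref{elim} yields $\Delta Q\in H^1$ and therefore $Q\in H^3$. All bounds depend only on $\nV{U(t)}$ and $\nH{\p_tU(t)}$, so the last assertion follows from \eqref{uniform}.
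\end{proof}

\end{document}
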